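# HOMALOIDAL HYPERSURFACES, NORM FORMS and HODGE LEVELS

Claude

*Autonomous unpublished manuscript*

## 1. The main results

Let $f\in\mathbb C[x_0,\dots,x_n]$, $n\ge2$, be homogeneous of degree $d>0$, and put $U=\{f\ne0\}\subset\mathbb P^n$. The *polar degree* $pol(f)$ is the degree of the gradient map $U\to\mathbb P^n$. It is positive exactly when the Hessian of $f$ is not identically zero. Dimca [D, Proposition 3], see also [DP], proved that for a general hyperplane $H$

$$pol(f)=(-1)^n\chi(U\setminus H).\tag{1}$$

The form $f$ and its zero set are called *homaloidal* if $pol(f)=1$, that is, if the gradient map is birational.

The reduced homaloidal plane curves were classified by Dolgachev [Do]. For $n\geq3$, Huh [H1] showed that a homaloidal hypersurface with isolated singularities is a smooth quadric, as conjectured in [DP]. Further results for singular loci of dimension at most one are in [SST], [ST].

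With arbitrary singularities, examples abound. Those coming from prehomogeneous spaces [EKP] suggested the bound $d\le n+1$. Ciliberto, Russo and Simis [CRS] disproved it, and showed that a larger degree forces the polar linear system not to be log canonical. Other constructions are in [FM], [H2]. We know of no irreducible example previously shown to be irrational.

We show that every stable birational type occurs, and we give restrictions valid in all dimensions. Holomorphic forms on a singular variety are always taken on a resolution.

**Theorem 1.**

*(i) Let $Y$ be an irreducible variety of dimension $r\ge1$ with a dominant rational map of degree $m\ge2$ to $\mathbb P^r$. Then $Y\times\mathbb P^{r+m-1}$ is birational to an irreducible homaloidal hypersurface in $\mathbb P^{2r+m}$. Thus every variety is stably birational to such a hypersurface.*

*(ii) An irreducible component of a homaloidal hypersurface in $\mathbb P^n$ has no non-zero holomorphic $p$-form with $p>(n-1)/2$. For each $p$ with $1\le p\le(n-2)/2$, there are irreducible homaloidal hypersurfaces in $\mathbb P^n$ with $h^{p,0}$ arbitrarily large.*

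*(iii) If an irreducible component of a homaloidal hypersurface in $\mathbb P^n$ has rational singularities, its degree is at most $\lfloor n/2\rfloor+1$. This bound is attained for every odd $n$.*

The restrictions come from our main result, a refinement of (1) in Hodge theory. For $0\le i\le n-1$, take a general linear subspace $L$ of codimension $i$ and a general hyperplane $H$, and set

$$R_i=H^{n-i}(U\cap L,\;U\cap L\cap H;\;\mathbb Q).$$

These are the cochain groups of the cell structure that affine Lefschetz theory puts on $U$ in [D], [DP], and $R_0$ has dimension $pol(f)$. For a mixed Hodge structure $B$, let $B^{a,b}$ be the $(a,b)$-component of $gr^W_{a+b}B_{\mathbb C}$. The *level* of $B$ is the largest $|a-b|$ with $B^{a,b}\neq0$.

**Theorem 2.** *Let $f$ be any form with $\kappa=pol(f)>0$. There is an integer $k$ such that, for all $i$,*

$$gr_F^pR_i=0\quad\text{unless}\quad k-i-\kappa+1\le p\le k.$$

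*In particular $R_i$ has level at most $i+\kappa-1$, and $H^j(U)$ has level at most $n-j+\kappa-1$ for $1\le j\le n$.*

The usual bound on the level of $R_i$ is the dimension $n-i$. For a homaloidal form, the codimension $i$ is a bound as well.

The examples come from the following descent from function fields.

**Proposition 3.** *Let $K=\mathbb C(t_1,\dots,t_r)$ and let $g\in K[z_0,\dots,z_s]$ be a form of polar degree $\kappa>0$, where $r,s\ge1$. Then there is a complex form $F$ in $2r+s+2$ variables with $pol(F)=\kappa$. If $g$ is irreducible over $K$, then $F$ is irreducible, and the function field of $\{F=0\}$ is purely transcendental of degree $r+1$ over that of $\{g=0\}\subset\mathbb P^s_K$.*

Section 2 proves Proposition 3 and gives the examples. Its substitution is of the kind used since Gordan, Noether and Perazzo, see [CRS]. Section 3 proves Theorem 2. The link between homaloidal forms and Fourier transforms of rank one is due to Etingof, Kazhdan and Polishchuk [EKP]. We combine it with a small twist of the coefficients, in the manner of [EV]. Section 4 deduces lower bounds for the polar degree and completes the proof of Theorem 1.

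## 2. Families of forms and the degree of gradient maps

For a form $g$ over a field $K$ of characteristic zero, the map $z\mapsto(\partial_i\log g)_i$ is homogeneous of degree $-1$. So it has the same degree as the projective gradient map:

$$pol(g)=[K(z):K(\partial_0\log g,\dots,\partial_s\log g)],$$

with the value $0$ if this extension is not finite.

*Proof of Proposition 3.* Write $t_j=x_j/x_0$ and $z'=(z_1,\dots,z_s)$. Choose a homogeneous rational function $c(x)$ such that

$$G(x;z_0,z')=c(x)\,g(z_0/x_0,z')$$

has coprime coefficients in $\mathbb C[x_0,\dots,x_r]$. With $a=\deg c$ we have $G(\lambda x;\lambda z_0,z')=\lambda^aG(x;z_0,z')$. Since $\kappa>0$, the variable $z_0$ occurs in $G$, and so $a\ge1$. Define

$$F(x,y,z')=G(x;\,x\cdot y,\,z'),\qquad x\cdot y=x_0y_0+\dots+x_ry_r.$$

This form has degree $a$ in $x$ and degree $\deg g$ in $(y,z')$.

Regard $\mathbb C(x,z)$ as a subfield of $\mathbb C(x,y,z')$ through $z_0=x\cdot y$, and put $\zeta_i=\partial_{z_i}\log G$. Then $\zeta_0\ne0$ and $[\mathbb C(x,z):\mathbb C(x,\zeta)]=\kappa$. The partial derivatives of $\log F$ are $\zeta_1,\dots,\zeta_s$ together with

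$$\eta_j=\partial_{y_j}\log F=\zeta_0x_j,\qquad \xi_j=\partial_{x_j}\log F=\partial_{x_j}\log G+\zeta_0y_j.$$

Euler's relation in $x$ reads $x\cdot\xi=a$. Hence $\zeta_0=\eta\cdot\xi/a$ and $x=\eta/\zeta_0$. So these derivatives generate the field

$$\mathbb C(x,\zeta,\xi)=\mathbb C(x,\zeta)(\xi_1,\dots,\xi_r).$$

On the other hand, the formula for $\xi_j$ can be solved for $y_j$, which gives

$$\mathbb C(x,y,z')=\mathbb C(x,z)(\xi_1,\dots,\xi_r).$$

Counting transcendence degrees shows that $\xi_1,\dots,\xi_r$ are algebraically independent over $\mathbb C(x,z)$. Therefore $pol(F)=\kappa$.

Now let $g$ be irreducible. Over $\mathbb C(x)$, the form $F$ is a scalar multiple of $g$ in new linear coordinates, so it is irreducible. Its coefficients in $\mathbb C[x]$ are coprime, because those of $G$ are coprime and so are those of each power of $x\cdot y$. By Gauss's lemma $F$ is irreducible.

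On the chart $x_0=1$ use $z_0$ in place of $y_0$ as a coordinate. Then $F=c(1,t)g(z)$, and $y_1,\dots,y_r$ are free variables. The affine cone over $\{g=0\}$ contributes one more free variable. ∎

*Proof of Theorem 1 (i).* Let $e_0,\dots,e_{m-1}$ be a basis of $\mathbb C(Y)$ over $K=\mathbb C(\mathbb P^r)$, and take the norm form

$$g=N_{\mathbb C(Y)/K}(z_0e_0+\dots+z_{m-1}e_{m-1}).$$

Over $\overline K$ this is a product of $m$ independent linear forms. Its gradient map is therefore the standard Cremona transformation, and $pol(g)=1$.

The Galois group permutes the factors transitively, so $g$ is irreducible over $K$. The normalization of $\{g=0\}$ is the hyperplane $\sum z_ie_i=0$ over $\mathbb C(Y)$, which is $\mathbb P^{m-2}_{\mathbb C(Y)}$. Apply Proposition 3 with $s=m-1$. ∎

**Example 4.** Let $A,B$ be binary forms of degrees $\gamma+2$ and $\gamma$, with $AB$ square-free. Then

$$A(x_0,x_1)\,z^2-B(x_0,x_1)\,(x_0y_0+x_1y_1)^2$$

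defines an irreducible homaloidal threefold of degree $\gamma+4$ in $\mathbb P^4$. It is birational to $C\times\mathbb P^2$, where $C$ is the curve $w^2=AB$ of genus $\gamma$. In particular the quintic

$$(x_0^3+x_1^3)z^2-x_0(x_0y_0+x_1y_1)^2=0$$

is homaloidal and irrational. Taking for $Y$ the double solid of [AM] gives a homaloidal hypersurface in $\mathbb P^8$ that is unirational but not stably rational.

## 3. Proof of Theorem 2

Fix a log resolution $\pi:X\to\mathbb P^n$ of $\{f=0\}$ which is an isomorphism over $U$. Write the pull-back of this divisor as $\sum N_\alpha D_\alpha$, and put $D=\sum D_\alpha$. Choose a prime $q$ larger than $d$ and all the $N_\alpha$.

Let $E=\mathbb C^{n+1}$ and $M=\{f\ne0\}\subset E$. Let $\mathcal L$ be the local system on $M$ of horizontal sections of the connection with form $\frac1q\frac{df}f$. It is an eigensummand of the direct image of the constant sheaf on the cover $w^q=f$. The complexes below are likewise eigensummands of complexes of mixed Hodge modules, and we apply Saito's theory [S] to these summands.

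The monodromy of $\mathcal L$ along the orbits of scalar multiplication is non-trivial. Hence

$$R\Gamma_c(Z,\mathcal L)=0\quad\text{for every }\mathbb C^*\text{-stable locally closed subvariety } Z\subset M.\tag{2}$$

Take general linear forms $\ell_0,\dots,\ell_i$, with $H=\{\ell_0=0\}$ and $L=\{\ell_1=\dots=\ell_i=0\}$. Set

$$A_i=\{x\in M:\ \ell_0(x)=1,\ \ell_1(x)=\dots=\ell_i(x)=0\}\simeq(U\cap L)\setminus H.$$

**Lemma 5.** *One has $H_c^j(A_i,\mathcal L)=H^j(A_i,\mathcal L)$. This group vanishes for $j\ne n-i$ and is pure of weight $n-i$ for $j=n-i$. For all $j$ and $p$,*

$$\dim gr_F^pH^j(A_i,\mathcal L)=\dim gr_F^pH^j(U\cap L,\,U\cap L\cap H).$$

*Proof.* By Bertini's theorem $X_L=\pi^{-1}(L)$ is smooth, and $D$ and $H$ cut out on it a normal crossing divisor $D_L+H_L$ with complement $A_i$. On the trivial bundle over $X_L$, the connection has residues $N_\alpha/q\in(0,1)$ along $D_L$ and residue $-d/q\in(-1,0)$ along $H_L$.

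No residue is an integer, so $H^*_c=H^*$. The vanishing follows because $A_i$ is smooth and affine. Purity follows because $H^j_c$ has weights $\le j$ and $H^j$ has weights $\ge j$.

The extension of the connection with residues in $[0,1)$ is $\mathcal O(-H_L)$. Thus, see [EV, §3],

$$gr_F^pH^j(A_i,\mathcal L)=H^{j-p}\big(X_L,\ \Omega^p(\log(D_L+H_L))(-H_L)\big).$$

The sheaf on the right is the kernel of the restriction of $\Omega^p_{X_L}(\log D_L)$ to logarithmic $p$-forms on $H_L$. By [De], the same group therefore computes $gr_F^p$ of the relative cohomology. ∎

Now we let $\ell_0$ vary in the dual space $E^*$. Put

$$I=\{(x,y)\in M\times E^*:\ \langle x,y\rangle=1\},\qquad \mathcal K=R\rho_!\mathcal L,$$

where $\rho:I\to E^*$ is the projection and $\mathcal L$ is pulled back from $M$.

**Lemma 6.** *The complex $\mathcal K[2n+1]$ is the intersection complex of an irreducible polarizable variation of Hodge structure $\mathcal V$ on a dense Zariski open subset of $E^*$. This variation has weight $n$ and rank $\kappa$. For some integer $k$, one has $gr_F^p\mathcal V=0$ unless $k-\kappa+1\le p\le k$.*

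*Proof.* Let $\mathcal F$ be the extension of $\mathcal L$ by zero to $E$. The total space of $\pi^*\mathcal O(-1)$ is a log resolution of $\{f=0\}\subset E$, with multiplicities $d$ and $N_\alpha$. None of these is divisible by $q$. So $\mathcal F$ is also the full direct image of $\mathcal L$, and $\mathcal F[n+1]$ is a simple perverse sheaf. It is monodromic, that is, locally constant along the $\mathbb C^*$-orbits.

The Fourier–Sato transform of $\mathcal F$ is

$$\mathcal F^\wedge=Rp_{2!}\big(p_1^{-1}\mathcal F\otimes\mathbb C_P\big),\qquad P=\{\operatorname{Re}\langle x,y\rangle\le0\}\subset E\times E^*.$$

After a shift by $n+1$, this functor is an equivalence between monodromic perverse sheaves on $E$ and on $E^*$, see [Br], [KS, §3.7 and §10.3]. These categories are closed under subquotients. Hence $\mathcal F^\wedge[2n+2]$ is a simple perverse sheaf.

By (2), applied to the sets $M\cap\{\langle\cdot,y\rangle=0\}$, the closed part $\{\langle x,y\rangle=0\}$ of $P$ contributes nothing to $\mathcal F^\wedge$. The rest of $P\cap(M\times E^*)$ is identified with $I\times S$ by $(x,y,t)\mapsto(tx,y)$, where

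$$S=\{t\in\mathbb C^*:\operatorname{Re}t\le0\}.$$

The set $S$ is contractible, so on $I\times S$ the local system is pulled back from $I$. Moreover $S$ is the product of a closed interval and an open one, so $R\Gamma_c(S,\mathbb C)=\mathbb C[-1]$. This gives $\mathcal F^\wedge\simeq\mathcal K[-1]$. Thus $\mathcal K[2n+1]$ is simple, and hence pure as a Hodge module.

The stalk of $\mathcal K$ at a general point is $R\Gamma_c(A_0,\mathcal L)$. By Lemma 5 and (1), it is concentrated in degree $n$, pure of weight $n$, and of dimension $\kappa>0$. So the support is all of $E^*$, and the first two assertions follow.

Finally, suppose that $gr_F^p\mathcal V=0$. Then $F^{p+1}=F^p$ is a flat subbundle by Griffiths transversality, so it is either zero or everything. The indices with $gr_F^p\mathcal V\ne0$ therefore form an interval, which has at most $\kappa$ elements. ∎

**Lemma 7.** *Let $\mathcal W$ be a polarizable variation of Hodge structure on a dense Zariski open subset of $\mathbb P^i$, with $gr_F^p\mathcal W=0$ for $p\notin[k',k]$. Then $gr_F^pIH^i(\mathbb P^i,\mathcal W)=0$ for $p\notin[k',k+i]$.*

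*Proof.* Let $\mathcal M$ be the left $\mathcal D$-module underlying the intersection complex. Index its Hodge filtration decreasingly, so that it extends $F^\bullet\mathcal W$. Since $\mathcal M$ has no non-zero submodule with proper support, it has no $\mathcal O$-torsion. Hence $F^{k+1}\mathcal M=0$.

The step $F^p$ on cohomology comes from the subcomplex of the de Rham complex with terms $\Omega^b\otimes F^{p-b}\mathcal M$, $0\le b\le i$. This subcomplex is zero for $p>k+i$.

For the lower bound, apply the upper bound to $\mathcal W^\vee$ and use the perfect pairing of $IH^i(\mathbb P^i,\mathcal W)$ and $IH^i(\mathbb P^i,\mathcal W^\vee)$ with values in $\mathbb C(-i)$. ∎

We can now prove the theorem. Consider the general affine $i$-plane

$$\Pi=\{\ell_0+t_1\ell_1+\dots+t_i\ell_i\}\subset E^*.$$

It is transverse to a Whitney stratification adapted to $\mathcal K$. So $\mathcal P=\mathcal K|_\Pi[n+i]$ is the intersection complex of $\mathcal V|_\Pi$, and it is pure of weight $n+i$.

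The variety $\rho^{-1}(\Pi)$ contains $A_i\times\Pi$ as a closed subset. The complement is an affine space bundle over $M\setminus\{\ell_1=\dots=\ell_i=0\}$, so by (2) it has no compactly supported cohomology with coefficients in $\mathcal L$. Base change gives an isomorphism of mixed Hodge structures

$$H_c^0(\Pi,\mathcal P)\simeq H_c^{n-i}(A_i,\mathcal L)(-i).\tag{3}$$

By Lemma 5, this group is pure of weight $n+i$.

Let $\overline{\mathcal P}$ be the intermediate extension of $\mathcal P$ to $\mathbb P^i=\Pi\cup\Pi_\infty$. In the exact sequence

$$H^{-1}(\Pi_\infty,\overline{\mathcal P}|_{\Pi_\infty})\to H_c^0(\Pi,\mathcal P)\to IH^i(\mathbb P^i,\mathcal V|_\Pi)$$

the first term has weights at most $n+i-1$. The second arrow is therefore injective.

By Lemmas 6 and 7, the Hodge indices of (3) lie in $[k-\kappa+1,\,k+i]$. Removing the Tate twist and applying Lemma 5 gives the stated range for $R_i$.

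Since $R_i$ is defined over $\mathbb Q$, the condition $R_i^{a,b}\ne0$ implies $R_i^{b,a}\ne0$. Both $a$ and $b$ then lie in that range, which bounds the level of $R_i$.

It remains to treat $H^j(U)$. Lemma 5 shows that the relative cohomology of each pair $(U\cap L,U\cap L\cap H)$ is concentrated in the top degree. So $H^j(U)$ injects into $H^j(U\cap L)$ when $\dim L=j$. The latter group is a quotient of $R_{n-j}$, because $U\cap L\cap H$ is affine of dimension $j-1$. ∎

## 4. Holomorphic forms and degrees of homaloidal hypersurfaces

Theorem 2 gives lower bounds for the polar degree in terms of any one component, whatever the singularities.

**Theorem 8.** *Assume that $\kappa=pol(f)>0$. Let $V$ be an irreducible component of $\{f=0\}$, let $W$ be a resolution of $V$, and let $h$ be the pull-back to $W$ of the hyperplane class.*

*(i) If $H^0(W,\Omega^p)\ne0$ for some $p\ge1$, then $\kappa\ge2p-n+2$.*

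*(ii) If $H^0(W,K_W+jh)\ne0$ for some $j\ge1$, then $\kappa\ge n+1-2j$.*

*Proof.* These groups do not depend on the resolution, so we take for $W$ the strict transform of $V$ in $X$.

We first describe the classes of type $(p+1,1)$. Let $Z$ be smooth and projective, with a simple normal crossing divisor $\Delta=\sum\Delta_\alpha$. By [De], the group $gr^W_{p+2}H^{p+1}(Z\setminus\Delta)$ is the middle cohomology of

$$\bigoplus H^{p-2}(\Delta_\alpha\cap\Delta_\beta)(-2)\to\bigoplus H^p(\Delta_\alpha)(-1)\to H^{p+2}(Z).$$

The first term has no part of type $(p+1,1)$. Hence

$$H^{p+1}(Z\setminus\Delta)^{p+1,1}=\ker\Big(\bigoplus H^0(\Delta_\alpha,\Omega^p)\to H^1(Z,\Omega^{p+1})\Big).\tag{4}$$

This identification commutes with restriction to a transverse hypersurface. If $Z$ is rational of dimension $p+1\ge2$, the target in (4) is dual to $H^p(Z,\mathcal O)=0$. In that case the kernel is the whole direct sum.

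(i) Take a general $L$ of codimension $i=n-1-p$. A non-zero $p$-form on $W$ restricts to a non-zero form on the $p$-dimensional variety $W\cap X_L$. By (4) with $Z=X_L$, we get $H^{p+1}(U\cap L)^{p+1,1}\ne0$.

Since $H^{p+1}(U\cap L)$ is a quotient of $R_i$, the level of $R_i$ is at least $p$. Theorem 2 gives $p\le i+\kappa-1$, which is the claim.

(ii) For $j\ge n-1$ there is nothing to prove, so let $p=n-1-j\ge1$. Take a general $L$ of codimension $j-1$ and a general $H$, and set

$$W'=W\cap X_L,\qquad W''=W'\cap\pi^{-1}(H).$$

By adjunction, a non-zero section of $K_W+jh$ restricts to a top form on $W'$ with a simple pole along $W''$. Its residue $\omega\in H^0(W'',\Omega^p)$ is non-zero.

Suppose that the level of $R_{j-1}$ is less than $p$. Consider the exact sequence

$$H^{p+1}(U\cap L)\to H^{p+1}(U\cap L\cap H)\to R_{j-1}.$$

Its first arrow is then surjective on the parts of type $(p+1,1)$. Applying (4) to both spaces, we find a holomorphic $p$-form $\eta$ on $W'$ with $\eta|_{W''}=\omega$.

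But $\omega$ is a residue, so its class is killed by the Gysin map to $H^{p+2}(W')$. Therefore

$$\int_{W''}\omega\wedge\overline\omega=\int_{W''}\omega\wedge\overline\eta=0,$$

which is impossible. So the level of $R_{j-1}$ is at least $p$, and Theorem 2 gives $n-1-j\le j+\kappa-2$. ∎

*Proof of Theorem 1 (ii).* The vanishing is Theorem 8 (i) with $\kappa=1$.

For the examples, put $m=n-2p\ge2$. Let $Y$ be a cyclic $m$-fold cover of $\mathbb P^p$ branched along a smooth hypersurface of large degree divisible by $m$. Then $h^{p,0}(Y)$ is as large as we wish, and Theorem 1 (i) applies. ∎

*Proof of Theorem 1 (iii).* Let $V$ have degree $e$ and rational singularities. If $n=2$, then $V$ is a smooth curve with no holomorphic $1$-form by (ii), so $e\le2$.

Let $n\ge3$. Since the singularities are rational,

$$H^0(W,K_W+jh)=H^0(V,\mathcal O(e-n-1+j)),$$

and this is non-zero for $j=\max(1,n+1-e)$. Theorem 8 (ii) gives $2j\ge n$. This excludes $j=1$, and so $2(n+1-e)\ge n$, which is the required bound.

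For $n=2r+1$ consider the irreducible form of degree $r+1$

$$F=\sum_{i=0}^ry_i\prod_{j\ne i}x_j.$$

It has degree at most one in each variable, so its zero set has rational singularities by [BMW, Theorem 1.1]. Put $T=\sum y_i/x_i$. The derivatives of $\log F$ with respect to $y_i$ and $x_i$ are

$$\eta_i=\frac1{Tx_i},\qquad \xi_i=T\eta_i-Ty_i\eta_i^2.$$

Since $\sum y_i\eta_i=1$, we have $\sum\xi_i/\eta_i=rT$. Thus $T$, then $x$, then $y$ are rational functions of $(\xi,\eta)$, and $F$ is homaloidal. ∎

**Remark 9.** The hypothesis $pol(f)>0$ cannot be dropped from Theorem 8. A cone over a smooth hypersurface of large degree in $\mathbb P^{n-1}$ has polar degree zero and carries holomorphic $(n-2)$-forms.

For even $n$, Theorem 1 (ii) determines exactly which degrees of holomorphic forms occur. For odd $n$, the single value $p=(n-1)/2$ is not decided here. Nor do we prove that every component of a homaloidal hypersurface is uniruled, although all the examples above are.
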